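\documentclass{llncs}

\usepackage{amsmath,amssymb,array}

\newcommand{\Comp}{\mathcal{C}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\prop}{\mathsf{prop}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}

\begin{document}
\title{The Cost of Near-Popular Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G$ be a marriage instance on $n$ vertices with strict preferences and non-negative
edge costs, and let $\opt$ be the least cost of a popular matching in $G$. Faenza and
Kavitha gave an efficient algorithm to find a matching of cost at most $\opt$ and
{\em unpopularity factor} at most~2. They asked if this factor can be lowered and how it
trades off against cost. We show that the trade-off has two thresholds, at $3/2$ and at~2.
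With unpopularity factor below~2, it is NP-hard to come within a factor
$2^{(\log n)^{1-\varepsilon}}$ of $\opt$, so their algorithm is optimal. Unpopularity
factor $3/2$ is achievable at cost at most $(n/2)\cdot\opt$, and between $3/2$ and 2 the
problem is equivalent to Min Horn Deletion. Below $3/2$, it is NP-hard to come within any
factor of $\opt$.
\end{abstract}

\section{Introduction}
\label{intro}
Our input is a bipartite graph $G = (A \cup B, E)$ on $n$ vertices in which every vertex
has a strict ranking of its neighbors. This is called a {\em marriage instance}; the
vertices in $A$ are the men and those in $B$ are the women. Every vertex prefers any
neighbor to being unmatched. An edge {\em blocks} a matching $M$ if each of its endpoints
prefers the other to its assignment in $M$, and $M$ is {\em stable} if no edge blocks it.

Every marriage instance has a stable matching~\cite{GS62}, and when edges have costs, a
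cheapest one can be found in polynomial time~\cite{ILG87}. However, all stable matchings
may be expensive. This is a reason to look for cheap matchings that satisfy a weaker
condition than stability.

\subsection{Near-Popular Matchings}
For matchings $M$ and $N$, let $\phi(N,M)$ count the vertices that are better off in $N$
than in $M$. The matching $M$ is {\em popular} if $\phi(N,M) \le \phi(M,N)$ for all
matchings $N$. This notion is due to G\"ardenfors~\cite{Gar75}, who observed that stable
matchings are popular. McCutchen~\cite{McC08} proposed the following measure of how far a
matching is from being popular.

\begin{definition}
The {\em unpopularity factor} of a matching $M$ is
$u(M) = \max_{N \ne M} \phi(N,M)/\phi(M,N)$, where a ratio with denominator 0 is $\infty$.
\end{definition}

So $M$ is popular exactly when $u(M) \le 1$. Given $\cost: E \to \mathbb{Q}_{\ge 0}$, let
$\opt$ be the least cost of a popular matching. It is NP-hard to approximate $\opt$ by the
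cost of a popular matching within any factor~\cite{FKPZ19}, which leads to the following
relaxation.

\begin{definition}
A {\em $(\rho,\lambda)$-approximation} is a polynomial time algorithm that returns a
matching $M$ with $\cost(M) \le \rho\cdot\opt$ and $u(M) \le \lambda$.
\end{definition}

Faenza and Kavitha~\cite{FK22} gave a $(1,2)$-approximation and posed two open problems.
Is there such an algorithm with a smaller unpopularity factor? What is the trade-off
between the two parameters? We answer the first question in the negative, even when the
cost may far exceed $\opt$.

\begin{theorem}
\label{thm:two}
Let $\varepsilon \in (0,1)$. Unless $\mathrm{P} = \mathrm{NP}$, no polynomial time
algorithm always finds a matching $M$ with $u(M) < 2$ and
$\cost(M) \le 2^{(\log n)^{1-\varepsilon}}\cdot\opt$.
\end{theorem}

One might expect every $\lambda < 2$ to behave like $\lambda = 1$, where no ratio is
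achievable. This is not so. Say that a matching {\em obeys} given sets of forced and
forbidden edges if it contains all of the former and none of the latter. It is NP-hard to
decide if some popular matching obeys them~\cite{FKPZ19}.

\begin{theorem}
\label{thm:algo}
Given forced and forbidden edges, one can in polynomial time either find a matching $M$
that obeys them and has $u(M) \le 3/2$, or correctly report that no popular matching obeys
them. Moreover, there is an $(n/2,\,3/2)$-approximation.
\end{theorem}

The constant $3/2$ cannot be lowered in either statement.

\begin{theorem}
\label{thm:threehalves}
For edge costs in $\{0,1\}$, it is NP-hard to distinguish instances with $\opt = 0$ from
instances where every matching $M$ of cost 0 has $u(M) \ge 3/2$.
\end{theorem}

The range between the two thresholds is governed by a classical problem. A {\em Horn
clause} is an implication whose {\em body} is a conjunction of zero or more variables and
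whose {\em head} is a variable or $\false$. In {\em Min Horn Deletion}~\cite{KSTW01} we are
given Horn clauses with non-negative weights, of total length $L$, and we seek an
assignment that minimizes the weight of the violated clauses.

\begin{theorem}
\label{thm:horn}
Let $3/2 \le \lambda < 2$ and let $\rho$ be a non-decreasing function.
\begin{itemize}
\item[(1)] A $(\rho(n),\lambda)$-approximation yields a $\rho(O(L))$-approximation
algorithm for Min Horn Deletion.
\item[(2)] A $\rho(L)$-approximation algorithm for Min Horn Deletion yields a
$(\rho(O(n^3)),\lambda)$-approximation.
\end{itemize}
\end{theorem}

Thus, assuming $\mathrm{P} \ne \mathrm{NP}$, the second question has the answer tabulated
below. In the middle row we identify the best ratio with that of Min Horn Deletion, up to a
polynomial change in the instance size; we do not determine that ratio itself.

\begin{center}
\renewcommand{\arraystretch}{1.25}
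\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|l|l}
unpopularity factor & best cost ratio $\rho$ & reference\\ \hline
$1 \le \lambda < 3/2$ & no finite ratio & Theorem~\ref{thm:threehalves}\\
$3/2 \le \lambda < 2$ & $2^{(\log n)^{1-\varepsilon}} < \rho \le n/2$ &
  Theorems~\ref{thm:two}, \ref{thm:algo}, \ref{thm:horn}\\
$\lambda \ge 2$ & $\rho = 1$ & \cite{FK22}
\end{tabular}
\end{center}

One of the algorithms in~\cite{FK22} optimizes over a polytope that has a linear-size
extended formulation, contains all popular matchings, and lies in the convex hull of the
matchings with $u(M) \le 2$. We also show, with no complexity assumption, that $u(M) \le 2$
cannot be replaced by $u(M) < 2$ here (Theorem~\ref{thm:xc}).

\subsection{Background and Related work}
Certificates of popularity based on LP duality go back to~\cite{KMN11}, and certificates
with entries in $\{0,\pm1\}$ to~\cite{Kav16}. Their behavior on the subgraph of popular
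edges was described in~\cite{Kav18a}. Kavitha~\cite{Kav18b} used this structure to prove
that the popular roommates problem is NP-hard, a result obtained independently
in~\cite{GMSZ21}. The hardness of popular matchings with costs, or with forced and
forbidden edges, appears in~\cite{FKPZ19}. In contrast, one can test in linear time if a
single given edge lies in some popular matching~\cite{CK18}.

Matchings of bounded unpopularity factor are known to exist in roommates
instances~\cite{HK13b}, where the bound is $O(\log n)$. In marriage instances the
unpopularity factor can be traded against size~\cite{Kav14}. It is remarked in~\cite{FK22}
that the known algorithms of this kind all guarantee a factor of 2 or more.

The work closest to ours is~\cite{FK22}. Besides the $(1,2)$-approximation, it shows that a
cheapest matching with $u(M) \le 2$ is NP-hard to approximate. That lower bound measures
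the output against the cheapest matching with $u(M) \le 2$, whereas ours measure it against
$\opt$. As far as we know, neither a finite ratio nor a hardness result was known for
$(\rho,\lambda)$-approximation with a fixed $\lambda \in (1,2)$. A contrast between
forbidden edges and general costs, like the one between Theorems~\ref{thm:two}
and~\ref{thm:algo}, also occurs for popular assignments with one-sided
preferences~\cite{KKMSS22}.

\medskip

\noindent{\bf Techniques.}
We build on the main idea of~\cite{Kav18b}. A certificate of popularity puts each gadget in
a {\em stable} or a {\em dominant} state, and the edges between gadgets act as clauses on
these states. Our two gadgets are adapted from the level~3 and level~0 gadgets of that
paper.

The new step is to ask how unpopular a matching becomes when it violates such a clause. The
clause ``if this gadget is dominant then so is one of those two'' can be enforced by an
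alternating path on three vertices, which wins by 2 votes to 1. These clauses are Horn
clauses in the variables ``this gadget is stable''. They are easy to satisfy but hard to
satisfy cheaply. The clause ``these two gadgets are not both dominant'' makes
satisfiability hard, and we enforce it by a path on five vertices, which wins by 3 votes
to 2.

Our algorithm shows that no gadget can do better: we give a Horn formula that every popular
matching satisfies and whose solutions all have unpopularity factor at most $3/2$. The
formula uses the two-copy construction of~\cite{Kav14,CK18,FKPZ19}. It records proposals
and rejections by Boolean variables, in the spirit of~\cite{Fed92,Sub94}.

\medskip

\noindent{\em Organization of the paper.} Section~\ref{prelims} collects the facts we need
on certificates. Section~\ref{sec:hardness} presents the reduction behind
Theorem~\ref{thm:two}, and Section~\ref{sec:proof} proves it correct.
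Section~\ref{sec:algo} has the algorithm, Section~\ref{sec:threehalves} proves
Theorem~\ref{thm:threehalves}, and Section~\ref{sec:xc} treats polytopes.

\section{Preliminaries}
\label{prelims}
We assume that $G$ has no isolated vertices, and we write $M(v)$ for the partner of $v$ in
a matching $M$. For a neighbor $v'$ of $v$, let $\vote_v(v')$ be $1$ if $v$ prefers $v'$ to
its assignment in $M$, let it be $0$ if $v' = M(v)$, and let it be $-1$ otherwise. Define
\[ \wt_M(a,b) \ = \ \vote_a(b) + \vote_b(a) \ \in \ \{0,\pm 2\} \qquad
   \text{for } (a,b) \in E. \]
The blocking edges are the edges of weight 2. Also let $\wt_M(v,v) = -1$ if $v$ is matched
in $M$, and $\wt_M(v,v) = 0$ otherwise. Adding up votes, for any matching $N$ we get
\begin{equation}
\label{eq:votes}
\phi(N,M) - \phi(M,N) \ = \ \sum_{(a,b) \in N} \wt_M(a,b) \ +
\sum_{v \text{ unmatched in } N} \wt_M(v,v).
\end{equation}

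\begin{theorem}[\cite{Kav16,KMN11}]
\label{thm:witness}
A matching $M$ in a marriage instance is popular if and only if there is a vector
$\vec{\alpha} \in \{0,\pm1\}^{A \cup B}$ with $\sum_v \alpha_v = 0$ such that
$\alpha_a + \alpha_b \ge \wt_M(a,b)$ for all $(a,b) \in E$ and
$\alpha_v \ge \wt_M(v,v)$ for all vertices $v$.
\end{theorem}

Such a vector is a {\em witness} of $M$. An edge is {\em covered} if its inequality holds.
Fix a stable matching $S$; it has $\vec{0}$ as a witness. A vertex is {\em stable} if $S$
matches it and {\em unstable} otherwise. Since $S$ is maximal, all neighbors of an unstable
vertex are stable.

An edge is {\em popular} if it lies in some popular matching. The set of popular edges can
be computed in polynomial time~\cite{CK18}. By a {\em component} of $G$ we will always mean
a connected component of the graph on $A \cup B$ formed by the popular edges. The next two
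lemmas are essentially from~\cite{HK13a,Kav18a}; we include their short proofs.

\begin{lemma}
\label{lem:tight}
Let $M, N$ be popular matchings and let $\vec{\alpha}$ be a witness of $M$. Then
$\alpha_a + \alpha_b = \wt_M(a,b)$ for all $(a,b) \in N$, and $\alpha_v = \wt_M(v,v)$ for
all $v$ unmatched in $N$. In particular, $\alpha_a + \alpha_b = 0$ for $(a,b) \in M$, and
$\alpha_v = 0$ for $v$ unmatched in $M$.
\end{lemma}
\begin{proof}
The left side of (\ref{eq:votes}) is non-negative since $N$ is popular. Bounding each term
on the right by the corresponding $\alpha$-values gives $\sum_v \alpha_v = 0$. So each of
these bounds is tight. The last statement is the case $N = M$. \qed
\end{proof}

All edge weights are even, so by Lemma~\ref{lem:tight} the parity of $\alpha_v$ is constant
on each component.

\begin{definition}[\cite{Kav18b}]
A component is in {\em stable state} in $\vec{\alpha}$ if $\vec{\alpha}$ is 0 on all its
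vertices. Otherwise $\vec{\alpha}$ is $\pm1$ on all its vertices and it is in
{\em dominant state}.
\end{definition}

\begin{lemma}
\label{lem:states}
Let $M$ be a popular matching with witness $\vec{\alpha}$ and let $\Comp$ be a component.
\begin{itemize}
\item[(1)] $M$ matches all stable vertices.
\item[(2)] If $\Comp$ is in stable state then $M$ matches no unstable vertex of $\Comp$. If
$\Comp$ is in dominant state then $M$ matches every vertex of $\Comp$.
\item[(3)] $\Comp$ has as many stable men as stable women. If $|\Comp| \ge 2$ then $\Comp$
has as many men as women.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:tight} to $S$, its witness $\vec{0}$, and the popular matching $M$. A
vertex $v$ unmatched in $M$ has $\wt_S(v,v) = 0$, so it is unstable. This is (1).

Next apply Lemma~\ref{lem:tight} to $M$, $\vec{\alpha}$, and $S$. An unstable vertex that
is matched in $M$ has $\alpha$-value $-1$. Any vertex unmatched in $M$ has
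$\alpha$-value 0. This gives (2).

The edges of $S$ are popular, so $S$ pairs the stable men of $\Comp$ with its stable women.
This proves (3), unless $|\Comp| \ge 2$ and $\Comp$ has an unstable vertex $v$. In that
case $v$ is matched in some popular matching, which by (2) pairs all men of $\Comp$ with
all its women. \qed
\end{proof}

Call a blocking edge {\em exposed} if at least one of its endpoints is unmatched.

\begin{lemma}
\label{lem:exposed}
If $u(M) < 2$ then $M$ has no exposed blocking edge.
\end{lemma}
\begin{proof}
Add such an edge to $M$ and remove the edge of $M$ that meets it, if there is one. Two
vertices gain and at most one loses, so $u(M) \ge 2$. \qed
\end{proof}

\section{Hardness below unpopularity factor 2}
\label{sec:hardness}
We reduce from a closure problem that captures both monotone formulas and Min Horn
Deletion. A {\em system} consists of a finite set $V$ of elements, weights
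$w: V \to \mathbb{Q}_{\ge 0}$, two sets $R_1(g), R_2(g) \subseteq V \setminus \{g\}$ for
each $g \in V$, and a {\em root} $g^* \in V$ with $R_1(g^*) = R_2(g^*)$.

\begin{definition}
A set $T \subseteq V$ is {\em closed} if $g^* \in T$ and every $g \in T$ satisfies
$R_1(g) \subseteq T$ or $R_2(g) \subseteq T$.
\end{definition}

The problem is to find a closed set of least weight. Note that $V$ is closed.

We say $g$ {\em requires all of} $X$ if $R_1(g) = R_2(g) = X$, and $g$ is a {\em leaf} if
$X = \emptyset$. We make $g$ {\em require one of} $h_1,\ldots,h_k$ as follows. If $k = 1$
then $g$ requires all of $\{h_1\}$. Otherwise $R_1(g) = \{h_1\}$ and $R_2(g) = \{g'\}$,
where $g'$ is a new {\em auxiliary} element that requires one of $h_2,\ldots,h_k$. A closed
set containing $g$ then contains some $h_i$. Conversely, if a set contains some $h_i$ then
the requirement of $g$ can be met by adding auxiliary elements. Weights that we do not
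mention are 0.

The following encodings are routine; see~\cite{BELM16,KSTW01} for closely related ones.

\begin{lemma}
\label{lem:systems}
Consider an instance of length $L$ of either of these problems: (i)~find a satisfying
assignment of a monotone formula with the fewest $\true$ variables; (ii)~Min Horn Deletion.
One can build a system with $O(L)$ elements and the same optimum value, such that any
closed set $T$ yields a solution of value at most $w(T)$. Both steps take polynomial time.
\end{lemma}
\begin{proof}
For (i), each variable is a leaf of weight 1. An AND gate requires all of its inputs, an OR
gate requires one of its inputs, and the root requires the output gate. If we set the
variables in a closed set $T$ to $\true$ then, by induction from the variables upward,
every gate in $T$ evaluates to $\true$. Conversely, given a satisfying assignment, the
variables and gates of value $\true$ form a closed set along with the root and suitable
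auxiliary elements.

For (ii), the elements are the root, the variables, and two elements $o_c, d_c$ for each
clause $c$. Here $d_c$ is a leaf with the weight of $c$, and $o_c$ requires one of $d_c$
and the variables in the body of $c$. A variable $x$ requires all $o_c$ such that $c$ has
head $x$. The root requires all $o_c$ such that $c$ has head $\false$.

Given a closed set $T$, set the variables in $T$ to $\false$ and the others to $\true$. If
$c$ is violated then its head evaluates to $\false$, so $o_c \in T$. No variable of its
body is in $T$, so $d_c \in T$. Hence the violated weight is at most $w(T)$.

Conversely, given an assignment, take the root, the $\false$ variables, all $o_c$ such that
the head of $c$ evaluates to $\false$, and all $d_c$ such that $c$ is violated. With
suitable auxiliary elements this set is closed, and its weight is the violated weight. \qed
\end{proof}

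We now turn a system into a marriage instance $G$ on $6|V|$ vertices.

\medskip

\noindent{\em The gadgets.}
Each $g \in V$ has a gadget with men $s^g_0,s^g_1,s^g_2$ and women $t^g_0,t^g_1,t^g_2$.
Their preference lists are below, where we omit the superscript $g$. Underlined sets
consist of vertices of other gadgets and are ordered arbitrarily.
\begin{align*}
&s_0\colon\, t_1 \succ t_2 \succ \underline{\{t^f_1 : g \in R_1(f)\}} \qquad
  && t_0\colon\, s_2 \succ s_1 \succ \underline{\{s^f_2 : g \in R_2(f)\}}\\
&s_1\colon\, t_1 \succ t_0
  && t_1\colon\, s_1 \succ \underline{\{s^h_0 : h \in R_1(g)\}} \succ s_0\\
&s_2\colon\, t_2 \succ \underline{\{t^h_0 : h \in R_2(g)\}} \succ t_0
  && t_2\colon\, s_2 \succ s_0
\end{align*}
Thus the edges between gadgets, which we call {\em links}, are $(s^h_0,t^g_1)$ for
$h \in R_1(g)$ and $(s^g_2,t^h_0)$ for $h \in R_2(g)$.

\medskip

\noindent{\em The costs.}
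The links and the edge $(s^{g^*}_1,t^{g^*}_1)$ are {\em prohibited}: they have cost
$W = w(V) + 1$. For each $g$, the edges $(s^g_0,t^g_1)$ and $(s^g_0,t^g_2)$ have cost
$w(g)$. All other edges have cost 0.

\medskip

The following theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}
\label{thm:redn}
If $M$ is a matching in $G$ with $u(M) < 2$ and no prohibited edge then
$T(M) = \{g : s^g_0 \text{ is matched in } M\}$ is closed and has weight $\cost(M)$.
Conversely, every closed set equals $T(M)$ for some popular matching $M$ with no prohibited
edge.
\end{theorem}

So $\opt$ is at most the least weight of a closed set. Moreover, any matching $M$ with
$u(M) < 2$ yields a closed set of weight at most $\cost(M)$: take $T(M)$ if $M$ has no
prohibited edge, and take $V$ otherwise. Hence an algorithm that finds a matching with
$u(M) < 2$ and $\cost(M) \le \rho(n)\cdot\opt$ approximates both problems in
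Lemma~\ref{lem:systems} within a factor $\rho(O(L))$. For problem~(ii), this is part~(1) of
Theorem~\ref{thm:horn}.

Dinur and Safra~\cite{DS04} showed that for every fixed $\delta > 0$, problem~(i) is
NP-hard to approximate within a factor $2^{(\log L)^{1-\delta}}$. Since $n = O(L)$, taking
$\delta = \varepsilon/2$ gives Theorem~\ref{thm:two}.

\section{Proof of Theorem~\ref{thm:redn}}
\label{sec:proof}
We distinguish three {\em states} of a gadget according to the edges matched in it. The
table lists these edges, along with the $\alpha$-values that we will use for the converse.
State~0 is stable and states 1 and 2 are dominant.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|l|rrrrrr}
state & matched edges & $\alpha_{s_0}$ & $\alpha_{t_0}$ & $\alpha_{s_1}$ & $\alpha_{t_1}$
 & $\alpha_{s_2}$ & $\alpha_{t_2}$\\ \hline
0 & $(s_1,t_1),(s_2,t_2)$ & 0 & 0 & 0 & 0 & 0 & 0\\
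1 & $(s_0,t_1),(s_1,t_0),(s_2,t_2)$ & $-1$ & $-1$ & 1 & 1 & 1 & $-1$\\
2 & $(s_0,t_2),(s_2,t_0),(s_1,t_1)$ & $-1$ & $-1$ & $-1$ & 1 & 1 & 1
\end{tabular}
\end{center}

\subsection{Near-popular matchings in $G$}
The first statement of Theorem~\ref{thm:redn} follows from Lemma~\ref{lem:exposed} and the
lemma below.

\begin{lemma}
\label{lem:sound}
Let $M$ be a matching in $G$ with no prohibited edge and no exposed blocking edge. Then
every gadget is in state 0, 1, or 2, the set $T(M)$ is closed, and $\cost(M) = w(T(M))$.
\end{lemma}
\begin{proof}
Consider a gadget and $i \in \{1,2\}$. The vertices $s_i$ and $t_i$ rank each other first.
So if $(s_i,t_i) \notin M$ then this edge blocks $M$, and both its endpoints must be
matched. As $M$ has no link, $(s_i,t_0)$ and $(s_0,t_i)$ are in $M$. This can happen for at
most one $i$. If it happens for neither then $s_0$ and $t_0$ are unmatched. So the gadget
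is in one of the three states, $T(M)$ consists of the elements in state 1 or 2, and
$\cost(M) = w(T(M))$.

The root is in state 1 since its edge $(s_1,t_1)$ is prohibited. Suppose $g$ is in state 1
and $h \in R_1(g)$. Then $t^g_1$ is matched to $s^g_0$, and she prefers $s^h_0$. If $h$
were in state 0 then $(s^h_0,t^g_1)$ would be an exposed blocking edge. Thus
$R_1(g) \subseteq T(M)$. Similarly, if $g$ is in state 2 and $h \in R_2(g)$ then $s^g_2$
prefers $t^h_0$ to his partner $t^g_0$, so $t^h_0$ is matched and $h \in T(M)$. Hence
$T(M)$ is closed. \qed
\end{proof}

\subsection{The converse}
Let $T$ be closed. Put every $g \notin T$ in state 0. Put every $g \in T$ in any state
$i \in \{1,2\}$ with $R_i(g) \subseteq T$, choosing $i = 1$ for the root. The resulting
matching $M$ has no prohibited edge and $T(M) = T$.

\begin{lemma}
\label{lem:complete}
The vector $\vec{\alpha}$ given by the table is a witness of $M$.
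\end{lemma}
\begin{proof}
The $\alpha$-values sum to 0 on each edge of $M$ and are 0 on unmatched vertices. So
$\sum_v \alpha_v = 0$, the edges of $M$ are covered, and $\alpha_v \ge \wt_M(v,v)$ for all
$v$. Consider the other edges inside a gadget.
\begin{itemize}
\item In state 0, all four have weight 0.
\item In state 1, the edges $(s_1,t_1)$, $(s_2,t_0)$, $(s_0,t_2)$ have weights $2, 0, -2$.
\item In state 2, the edges $(s_2,t_2)$, $(s_0,t_1)$, $(s_1,t_0)$ have weights $2, 0, -2$.
\end{itemize}
In each case the weight equals the sum of the two $\alpha$-values.

It remains to cover the links. Define the {\em surplus} of an endpoint $v$ of an edge
$(v,v')$ to be $\alpha_v - \vote_v(v')$. An edge is covered if and only if the surpluses of
its endpoints have a non-negative sum. On a link, the surpluses are as follows.
\begin{equation}
\label{eq:surplus}
\begin{array}{c|ccc}
 & \ \text{state 0}\ & \ \text{state 1}\ & \ \text{state 2}\ \\ \hline
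t_1 & 1 & 0 & 2\\
s_2 & 1 & 2 & 0\\
s_0 \text{ or } t_0 \ & -1 & 0 & 0
\end{array}
\end{equation}
So a link $(s^h_0,t^g_1)$ can be uncovered only if $g$ is in state 1 and $h$ is in state 0.
This does not occur, as $h \in R_1(g) \subseteq T$ when $g$ is in state 1. Likewise a link
$(s^g_2,t^h_0)$ can be uncovered only if $g$ is in state 2 and $h$ is in state 0, which
does not occur. \qed
\end{proof}

Thus $M$ is popular by Theorem~\ref{thm:witness}, and Theorem~\ref{thm:redn} is proved.

\section{An algorithm for unpopularity factor $3/2$}
\label{sec:algo}
Let $G = (A \cup B,E)$ now be any marriage instance. Our algorithm relies on a relaxed
witness $\vec{\beta}$. It gives unmatched men the value $-1$ and its entries need not sum
to 0.

\begin{lemma}
\label{lem:relaxed}
Let $M$ be a matching and let $\vec{\beta} \in \{\pm1\}^{A \cup B}$ satisfy the following:
\begin{itemize}
\item[(1)] $\beta_a + \beta_b = 0$ for all $(a,b) \in M$, every unmatched man has
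$\beta$-value $-1$, and every unmatched woman has $\beta$-value $1$;
\item[(2)] $\beta_a + \beta_b \ge \wt_M(a,b)$ for all $(a,b) \in E$.
\end{itemize}
If no blocking edge is incident to an unmatched woman then $u(M) \le 3/2$.
\end{lemma}
\begin{proof}
Let $N \ne M$ be a matching. The symmetric difference $M \oplus N$ is a vertex-disjoint
union of alternating paths and cycles. Let $P$ be one of them, and let $p$ and $q$ be the
numbers of its vertices that prefer $N$ and $M$, respectively. It suffices to show
$p \le 3q/2$.

Count votes as in (\ref{eq:votes}), restricted to $P$. Using (2) and $\beta_v \ge -1$, and
then (1), we get
\[ p - q \ \le \ \sum_{v \in P}\beta_v \ = \sum_{v \in P,\ v \text{ unmatched in } M}
   \beta_v. \]
A vertex of $P$ that is unmatched in $M$ is an endpoint of $P$. If there are two such
vertices then $P$ has an odd number of edges, so they are a man and a woman and the sum
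is 0. Hence $p \le q$ unless $P$ has exactly one such vertex and it is a woman $z$.

In that case $p \le q + 1$. The other endpoint of $P$ is unmatched in $N$, so it prefers
$M$. The man $N(z)$ also prefers $M$, since his edge to $z$ does not block $M$. These two
vertices are distinct, so $q \ge 2$ and $p \le q + 1 \le 3q/2$. \qed
\end{proof}

\subsection{A Horn formula}
Give each edge $e$ two {\em copies} $e^+$ and $e^-$. A man ranks all his $+$ copies above
all his $-$ copies. A woman ranks all her $-$ copies above all her $+$ copies. Copies of
the same sign are ranked in the original order.

We have a variable $\rej_f$ for each copy $f$ and a variable $y_\Comp$ for each component
$\Comp$. Let $f$ be a copy incident to the man $a$. We write $\prop_f$ for the variable
$\rej_{f'}$, where $f'$ immediately precedes $f$ in $a$'s ranking. If $f$ is first in his
ranking then $\prop_f$ is the constant $\true$. One may read $\prop_f$ as ``$a$ proposes
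along $f$'', $\rej_f$ as ``this proposal is rejected'', and $y_\Comp$ as ``$\Comp$ is in
stable state''. Let $\ell(a)$ be the last copy in $a$'s ranking.

The formula $\Phi$ consists of the following Horn clauses.
\begin{itemize}
\item[(H1)] $\rej_f \to \prop_f$ for every copy $f$ that is not first in its man's ranking.
\item[(H2)] $\prop_f \wedge \prop_{f'} \to \rej_{f'}$ whenever $f$ and $f'$ are incident to
the same woman and she prefers $f$ to $f'$.
\item[(H3)] $\prop_f \to \rej_f$ for every copy $f$ of an edge that is not popular.
\item[(H4)] $\rej_{\ell(a)} \to \false$ for every stable man $a$;
$\rej_{\ell(a)} \to y_\Comp$ for every unstable man $a$, where $\Comp$ is his component;
and the unit clause $y_\Comp$ whenever $|\Comp| = 1$.
\item[(H5)] $y_\Comp \wedge \prop_f \to \rej_f$ whenever $z$ is an unstable woman in
$\Comp$, $a$ is a neighbor of $z$, and $f$ is a copy of an edge $(a,b)$ such that $b = z$
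or $a$ prefers $z$ to $b$.
\end{itemize}
This formula has length $O(n|E|)$ and can be built in polynomial time.

An assignment {\em selects} $f$ if it makes $\prop_f$ true and $\rej_f$ false, that is, if
it violates the clause $\prop_f \to \rej_f$. The clauses (H1) say that the copies with
$\rej_f = \true$ form a prefix of each man's ranking. Under (H1), a man has at most one
selected copy, namely the first one outside this prefix. Moreover, $\prop_f$ is false
exactly when he has a selected copy that precedes $f$. The clauses (H2) can be restated as
follows:
\begin{equation}
\label{eq:stable}
\text{if a woman prefers $f$ to a selected copy incident to her, then $\prop_f$ is false.}
\end{equation}
In particular, she has at most one selected copy. So under (H1) and (H2), the edges with a
selected copy form a matching, which we call the matching {\em of the assignment}.

\begin{lemma}
\label{lem:horn-complete}
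Every popular matching $M$ is the matching of an assignment that satisfies $\Phi$.
\end{lemma}
\begin{proof}
Let $\vec{\alpha}$ be a witness of $M$. For each $e = (a,b) \in M$, choose the copy $e^+$
if $\alpha_a = 1$ and the copy $e^-$ otherwise. By Lemma~\ref{lem:tight}, a matched woman
has $\alpha$-value $-1$ if and only if her chosen copy has sign $+$. For a copy $f$
incident to a man $a$, set $\rej_f$ to $\true$ if $a$ is unmatched or $f$ precedes his
chosen copy, and to $\false$ otherwise. Set $y_\Comp$ to $\true$ if and only if $\Comp$ is
in stable state. Then (H1) holds and the selected copies are exactly the chosen ones.

The clauses (H3) hold since all edges of $M$ are popular. The clauses (H4) hold by
Lemma~\ref{lem:states}: stable men are matched, and a component with an unmatched vertex is
in stable state. The latter applies to every single-vertex component.

For (H5), suppose $y_\Comp$ is true. Then $z$ is unmatched by Lemma~\ref{lem:states}, so
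$M(a) \ne z$. Also $a$ does not prefer $z$ to $M(a)$, by Lemma~\ref{lem:exposed}. Hence $f$
is not selected.

It remains to check (\ref{eq:stable}). Let $f$ be a copy of $e = (a,b)$, and suppose $b$
prefers $f$ to her selected copy $f'$.
\begin{itemize}
\item Let $f = e^+$. Then $f'$ has sign $+$, so $\alpha_b = -1$ and $\vote_b(a) = 1$. As
$e$ is covered, $\alpha_a \ge 2 + \vote_a(b)$. Since $e \notin M$, this forces
$\alpha_a = 1$ and $\vote_a(b) = -1$. So $a$'s selected copy is the $+$ copy of an edge
that he prefers to $e$. Thus $\prop_f$ is false.
\item Let $f = e^-$ and suppose $\prop_f$ is true. The copy $f$ is not selected, so either
$a$ is unmatched or his selected copy comes after $e^-$. In both cases $\alpha_a \le 0$ and
$\vote_a(b) = 1$. As $e$ is covered, $\alpha_b \ge 1 + \vote_b(a)$. Since $e \notin M$,
this forces $\vote_b(a) = -1$ and $\alpha_b \ge 0$. So $f'$ is the $-$ copy of an edge that
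$b$ prefers to $e$. This contradicts her preference for $f$ over $f'$. \qed
\end{itemize}
\end{proof}

\subsection{The converse}
\begin{lemma}
\label{lem:horn-sound}
The matching $M$ of any assignment that satisfies $\Phi$ has $u(M) \le 3/2$.
\end{lemma}
\begin{proof}
We first show that every unmatched woman is unstable and lies in a component $\Comp$ with
$y_\Comp = \true$. By (H3), all edges of $M$ lie within components.
\begin{itemize}
\item Suppose $y_\Comp$ is false. By (H4), $|\Comp| \ge 2$ and all men of $\Comp$ are
matched. By Lemma~\ref{lem:states}(3), all its women are matched.
\item Suppose $y_\Comp$ is true. The stable men of $\Comp$ are matched by (H4), and its
unstable women are unmatched by (H5). By Lemma~\ref{lem:states}(3), all its stable women
are matched.
\end{itemize}
Now let $z$ be an unmatched woman and let $a$ be a neighbor of $z$. Since $z$ is unstable,
$a$ is stable and hence matched. By (H5) he prefers $M(a)$ to $z$. Thus $\wt_M(a,z) = 0$,
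and no blocking edge is incident to an unmatched woman.

Set $\beta_a = 1$ and $\beta_b = -1$ for each edge $(a,b)$ whose $+$ copy is selected. Set
$\beta_a = -1$ for all other men and $\beta_b = 1$ for all other women. Condition~(1) of
Lemma~\ref{lem:relaxed} holds. Condition~(2) holds for the edges of $M$, and for edges
incident to unmatched women since these have weight 0.

Consider any other edge $e = (a,b)$, and let $f'$ be the selected copy at $b$. If
$\beta_a + \beta_b = 2$ then there is nothing to prove.
\begin{itemize}
\item Suppose $\beta_a + \beta_b = 0$, and let $\sigma$ be the sign of $f'$. The selected
copy at $a$, if there is one, also has sign $\sigma$. If $e$ blocked $M$ then
$\prop_{e^\sigma}$ would be true and $b$ would prefer $e^\sigma$ to $f'$, contrary to
(\ref{eq:stable}). So $\wt_M(e) \le 0$.
\item Suppose $\beta_a = \beta_b = -1$. Then $f'$ has sign $+$ and no $+$ copy at $a$ is
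selected. So $\prop_{e^+}$ is true, and by (\ref{eq:stable}) $b$ prefers $f'$ to $e^+$.
That is, $\vote_b(a) = -1$. Next, $b$ prefers $e^-$ to $f'$, so $\prop_{e^-}$ is false by
(\ref{eq:stable}). Hence $a$ has a selected copy that precedes $e^-$. This copy has sign
$-$, so $\vote_a(b) = -1$. Thus $\wt_M(e) = -2$.
\end{itemize}
So condition~(2) holds for all edges, and Lemma~\ref{lem:relaxed} applies. \qed
\end{proof}

\subsection{Forbidden edges and costs}
We now prove Theorem~\ref{thm:algo}. To force an edge, we forbid all other edges that meet
it. A matching that contains the edge avoids these edges. Conversely, a matching with
$u(M) < 2$ that avoids them contains the edge, by Lemma~\ref{lem:exposed}. So it is enough
to handle forbidden edges.

Add to $\Phi$ the clause $\prop_f \to \rej_f$ for both copies $f$ of each forbidden edge.
The result is a Horn formula, so we can find a satisfying assignment in polynomial time if
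there is one. If there is none then no popular matching avoids the forbidden edges, by
Lemma~\ref{lem:horn-complete}. Otherwise the matching $M$ of the assignment avoids them,
and $u(M) \le 3/2$ by Lemma~\ref{lem:horn-sound}.

Given edge costs, run this algorithm for each value $\tau$ of $\cost$, forbidding the edges
that cost more than $\tau$. Return the matching $M$ found for the least successful $\tau$.
The run succeeds when $\tau$ is the largest edge cost in a cheapest popular matching. So
the least successful $\tau$ is at most $\opt$, and
$\cost(M) \le |M|\cdot\tau \le (n/2)\cdot\opt$. This proves Theorem~\ref{thm:algo}.

\smallskip

For part~(2) of Theorem~\ref{thm:horn}, give every clause of $\Phi$ the weight
$\cost(E) + 1$. For each edge $e$ and each copy $f$ of $e$, add the clause
$\prop_f \to \rej_f$ with weight $\cost(e)$. This instance of Min Horn Deletion has length
$O(n^3)$. If an assignment satisfies $\Phi$ then its violated weight is the cost of its
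matching. So the optimum is at most $\opt$, by Lemma~\ref{lem:horn-complete}.

Run the given approximation algorithm. If its assignment satisfies $\Phi$, return the
matching of this assignment. Otherwise the violated weight exceeds $\cost(E)$, and we
return the stable matching $S$. In both cases the output has unpopularity factor at most
$3/2$ and costs at most the violated weight, which is at most $\rho(O(n^3))\cdot\opt$. This
completes the proof of Theorem~\ref{thm:horn}.

\section{Hardness below unpopularity factor $3/2$}
\label{sec:threehalves}
We prove Theorem~\ref{thm:threehalves} by a reduction from 3SAT. Given a formula $\psi$,
form a system with two leaves $x$ and $\bar{x}$ for each variable $x$. Each clause is an
element that requires one of its literals, and the root requires all the clauses. All
weights are 0. Let $G$ be the instance built from this system in
Section~\ref{sec:hardness}. Its prohibited edges have cost 1 and its other edges have
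cost 0.

We extend $G$ to an instance $G'$ that keeps $x$ and $\bar{x}$ from both being in a
dominant state. For each variable $x$, add new men $a_1,a_2,z'$ and new women $b_1,b_2,z$
with these lists:
\begin{align*}
&a_1\colon\, b_1 \succ \underline{t^x_1} \succ b_2 \succ z \qquad\qquad
  && b_1\colon\, a_2 \succ \underline{s^{\bar{x}}_2} \succ a_1\\
&a_2\colon\, b_2 \succ b_1 && b_2\colon\, a_1 \succ a_2 \succ z'\\
&z'\colon\, b_2 && z\colon\, a_1
\end{align*}
The woman $t^x_1$ ranks $a_1$ between $s^x_1$ and $s^x_0$. The man $s^{\bar{x}}_2$ ranks
$b_1$ between $t^{\bar{x}}_2$ and $t^{\bar{x}}_0$. The four edges between $\{a_1,a_2\}$ and
$\{b_1,b_2\}$ have cost 0, and the other four new edges have cost 1. We also raise the
costs of $(s^x_0,t^x_2)$ and $(s^{\bar{x}}_0,t^{\bar{x}}_1)$ to 1. So in a matching of
cost 0, the gadget of $x$ is not in state 2 and the gadget of $\bar{x}$ is not in state 1.

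\begin{lemma}
\label{lem:sat-sound}
If $G'$ has a matching $M$ of cost 0 with $u(M) < 3/2$ then $\psi$ is satisfiable.
\end{lemma}
\begin{proof}
No edge of $M$ joins a new vertex to a vertex of $G$. By Lemma~\ref{lem:exposed}, the
restriction of $M$ to $G$ meets the hypotheses of Lemma~\ref{lem:sound}. So it defines a
closed set $T$, and $T$ contains a literal of every clause. It suffices to show that $T$
does not contain both $x$ and $\bar{x}$ for any variable $x$.

Suppose it does. Then $x$ is in state 1 and $\bar{x}$ is in state 2, so $(s^x_0,t^x_1)$ and
$(s^{\bar{x}}_2,t^{\bar{x}}_0)$ are in $M$. Consider the new vertices of $x$. Both $z$ and
$z'$ are unmatched. By Lemma~\ref{lem:exposed}, no edge has both endpoints unmatched, so
$M$ matches the 4-cycle on $a_1,b_1,a_2,b_2$ perfectly. There are two cases.
\begin{itemize}
\item $(a_1,b_1) \in M$. Replace $(a_1,b_1)$ and $(s^{\bar{x}}_2,t^{\bar{x}}_0)$ by
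$(a_1,z)$ and $(s^{\bar{x}}_2,b_1)$. The vertices $z, b_1, s^{\bar{x}}_2$ gain, and only
$a_1, t^{\bar{x}}_0$ lose.
\item $(a_1,b_2) \in M$. Replace $(a_1,b_2)$ and $(s^x_0,t^x_1)$ by $(z',b_2)$ and
$(a_1,t^x_1)$. The vertices $z', a_1, t^x_1$ gain, and only $b_2, s^x_0$ lose.
\end{itemize}
In both cases $u(M) \ge 3/2$, a contradiction. \qed
\end{proof}

\begin{lemma}
\label{lem:sat-complete}
If $\psi$ is satisfiable then $G'$ has a popular matching of cost 0.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. The root, the clauses, the true literals, and suitable
auxiliary elements form a closed set. Build a matching in $G$ and its witness from this set
as in Lemma~\ref{lem:complete}. A leaf in the closed set may take either dominant state; we
use state 1 for a true literal $x$ and state 2 for a true literal $\bar{x}$.

For each variable $x$, add the edges $(a_1,b_1),(a_2,b_2)$ if $x$ is true, and the edges
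$(a_1,b_2),(a_2,b_1)$ if $x$ is false. The resulting matching has cost 0. Give all new
vertices the $\alpha$-value 0.

The edges of $G$ remain covered. The edges between two new vertices have weight 0, so they
are covered. The remaining edges are $(a_1,t^x_1)$ and $(s^{\bar{x}}_2,b_1)$, and the
surpluses of $t^x_1$ and $s^{\bar{x}}_2$ on them are as in (\ref{eq:surplus}).
\begin{itemize}
\item Let $x$ be true. Then $x$ is in state 1 and $\bar{x}$ is in state 0. The surpluses of
$a_1, t^x_1$ are $1, 0$ and those of $s^{\bar{x}}_2, b_1$ are $1, -1$.
\item Let $x$ be false. Then $x$ is in state 0 and $\bar{x}$ is in state 2. The surpluses
of $a_1, t^x_1$ are $-1, 1$ and those of $s^{\bar{x}}_2, b_1$ are $0, 1$.
\end{itemize}
So both edges are covered and $\vec{\alpha}$ is a witness. \qed
\end{proof}

Theorem~\ref{thm:threehalves} follows from Lemmas~\ref{lem:sat-sound}
and~\ref{lem:sat-complete}.

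\section{Near-popular matching polytopes}
\label{sec:xc}
The {\em extension complexity} of a polytope is the least number of facets of a polytope
that maps affinely onto it. It does not increase on passing to a face or to an affine
image. We identify matchings with their incidence vectors.

Faenza and Kavitha~\cite{FK22} proved that the convex hull of the popular matchings can
have near-exponential extension complexity. They used the following theorem of G\"o\"os,
Jain, and Watson~\cite{GJW18}: there is a family of bounded-degree graphs $K$ on $k$
vertices whose independent set polytopes have extension complexity
$2^{\Omega(k/\log k)}$. Combined with Theorem~\ref{thm:redn}, the same theorem rules out a
whole range of polytopes at once.

\begin{theorem}
\label{thm:xc}
There is an infinite family of marriage instances with the following property, where $m$ is
the number of edges. Any polytope $Q$ that contains all popular matchings and is contained
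in the convex hull of the matchings with $u(M) < 2$ has extension complexity
$2^{\Omega(m/\log m)}$.
\end{theorem}
\begin{proof}
Given $K$ as above, form a system whose leaves are the vertices of $K$. Each edge of $K$ is
an element that requires one of its two endpoints, and the root requires all the edges. The
intersections of the closed sets with the set of leaves are exactly the vertex covers of
$K$. The instance $G$ built from this system has $m = \Theta(k)$ edges.

Let $Q'$ be the face of $Q$ on which all prohibited edges have value 0. Let $\pi$ send
$\vec{x} \in Q'$ to the vector with coordinates $x_{(s^v_0,t^v_1)} + x_{(s^v_0,t^v_2)}$,
one for each vertex $v$ of $K$. Every point of $Q'$ is a convex combination of matchings
with $u(M) < 2$ and no prohibited edge. By the first statement of Theorem~\ref{thm:redn},
$\pi(Q')$ lies in the vertex cover polytope of $K$. By the second statement, $\pi(Q')$
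contains every vertex cover. So $\pi(Q')$ equals the vertex cover polytope, and
complementing each coordinate gives the independent set polytope of $K$. \qed
\end{proof}

\end{document}
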